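\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Con}[Def]{Construction}
\newtheorem*{Theo*}{Theorem}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}

\title{Attractor invariants of non-abelian subgroups of $\SL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

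\begin{document}

\begin{abstract}
Let $G \leq \SL_3(\C)$ be a finite non-abelian group. The Donaldson--Thomas invariants of its McKay quiver with potential are determined, in every stability chamber, by the attractor invariants. The attractor conjecture, formulated for local Fano surfaces and toric threefolds, predicts that these vanish except at the vertices and on the kernel of the antisymmetrised Euler form. We decide for which $G$ this prediction is correct: it holds if and only if the centre of $G$ has at least three elements or the defining representation is self-dual. For instance, it fails for Klein's group of order $168$ and holds for the isoclinic group of order $504$. When it fails, it does so along finitely many rays only. The proof combines a weight inequality on moduli of stable modules with the decomposition of the McKay quiver by central characters.
\end{abstract}

\maketitle

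\section{Introduction}

This article concerns the Donaldson--Thomas (DT) theory of the orbifolds $[\C^3/G]$, where $G \leq \SL_3(\C)$ is finite and non-abelian. The skew-group algebra $\C[x_1,x_2,x_3] \ast G$ is Morita equivalent to the Jacobian algebra of a potential on the McKay quiver $Q_G$. So we have DT invariants $\Omega_\theta(\gamma)$, depending on a dimension vector $\gamma$ and a stability parameter $\theta$. The dependence on $\theta$ is complicated as soon as a crepant resolution of $\C^3/G$ contains a compact surface. However, the flow tree formula \cite{AB, Moz} recovers all $\Omega_\theta(\gamma)$ from the \emph{attractor invariants} $\Omega_*(\gamma)$, in which $\theta$ is determined by $\gamma$ itself.

Call $\gamma$ \emph{neutral} if it lies in the kernel of the antisymmetrised Euler form. The \emph{attractor conjecture} states that
\begin{equation}\tag{AC}
\Omega_*(\gamma) = 0 \quad \text{unless $\gamma$ is neutral or supported at a single vertex.}
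\end{equation}
It was proposed by Beaujard, Manschot and Pioline for local Fano surfaces \cite{BMP}, and extended to toric Calabi--Yau threefolds by Mozgovoy and Pioline \cite{MP} and by Descombes \cite{Des}. The toric case includes $\C^3/G$ for abelian $G$. Bousseau, Descombes, Le Floch and Pioline proved the conjecture for $\C^3/\mu_3$ \cite[Theorem 1]{BDLP}. Recently, Xing proved it for quiver models of the local toric del Pezzo surfaces and of one weak del Pezzo surface \cite{Xing}.

These threefolds are toric and have one compact divisor. The non-abelian quotients are the basic examples beyond this setting: they are not toric, they can have arbitrarily many compact divisors, and their quivers need not have a cut. We know of no earlier result on whether (AC) holds for them, other than in the trivial situation of a symmetric quiver. We answer this question for every such group.

\begin{Theo*}[Theorem \ref{Theo: main}]
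Let $G \leq \SL_3(\C)$ be finite and non-abelian, with defining representation $V$. Then (AC) holds for $Q_G$ if and only if $|Z(G)| \geq 3$ or $V \simeq V^*$.
\end{Theo*}

In each of the remaining cases we exhibit a non-neutral dimension vector, supported at two or three vertices, with non-zero attractor invariant. This does not contradict the conjectures of \cite{BMP, MP, Des} in their original scope. It shows that they do not extend to all quotient singularities.

The groups are handled by one inequality. We identify dimension vectors with characters of $G$, and write $\gamma_\rho$ for the multiplicity of $\rho \in \Irr(G)$ in $\gamma$.

\begin{Theo*}[Theorem \ref{Theo: bound} and Corollary \ref{Cor: finite}]
Every ray containing a non-neutral vector with non-zero attractor invariant contains a non-zero dimension vector $\gamma$ with
\[ 3(\gamma,\gamma) - (V\gamma,\gamma) + \sum_{\rho \in \Irr(G)} \gamma_\rho \, \big| (V\gamma - V^*\gamma, \rho) \big| \leq 3. \]
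For each $G$ there are finitely many such rays.
\end{Theo*}

To solve the inequality we use the idea behind Dramburg's classification of $3$-preprojective cuts \cite{Dra}, which continues joint work with Gasanova \cite{DG}. There, $G$ is viewed as a central extension and $Q_G$ is sorted by central characters. For $G \leq \GL_2(\C)$, isoclinism then exhibits $Q_G$ as a cyclic repetition of an affine Dynkin diagram, and cuts are obtained by comparison with the triangular grid of an abelian group. In our setting, the same decomposition splits the quadratic form above into non-negative terms, one for each pair of consecutive layers. With at least three layers, these terms leave room only for the vertices. With fewer layers, the quiver acquires loops, and these produce the additional attractor invariants.

Bounding attractor invariants by a quadratic form and an expected dimension is an idea of \cite{BMP}. It is made rigorous in \cite{BDLP, Xing} by means of cuts. We replace the cut by a count of weights at an extremal $\C^*$-fixed point, which works for singular moduli spaces and for quivers with loops. Torus actions on these moduli spaces were used in \cite{Des}. The count itself resembles the conditions on the weights of an isolated quasi-homogeneous singularity in \cite{KrS}.

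We do not compute the invariants of neutral vectors, which play no role in wall-crossing. When (AC) fails, we do not list all the exceptional rays.

\subsection{Outline}
Section \ref{Sec: prelim} fixes notation and recalls attractor invariants and the finite subgroups of $\SL_3(\C)$. In Section \ref{Sec: bound} we prove the inequality and three lemmas that are used for every type of group. Section \ref{Sec: B} treats the reducible groups, Section \ref{Sec: CD} the imprimitive ones, and Section \ref{Sec: exc} the primitive ones. The results are collected in Section \ref{Sec: class}.

\section{Preliminaries}\label{Sec: prelim}

Throughout, $G \leq \SL(V)$ is finite and non-abelian, and $V = \C^3$. We use the following conventions.
\begin{enumerate}
\item Representations are identified with their characters, and products denote tensor products. We write $(-,-)$ for the inner product and $\|x\|^2 = (x,x)$.
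\item The regular representation is $\delta$. Its multiples are the class functions vanishing outside the identity.
\item We put $\omega = e^{2\pi i/3}$ and $\mu_3 = \langle \omega \cdot \mathrm{id} \rangle$.
\item If two elements have the same $p'$-part, then the values of a virtual character at them are congruent modulo every prime above $p$. For this and for Clifford theory see \cite{Isa}.
\end{enumerate}

\subsection{McKay quivers with potential}
The quiver $Q = Q_G$ has vertex set $\Irr(G)$ and $(V\rho,\sigma)$ arrows from $\rho$ to $\sigma$. By \cite[Theorem 3.2]{BSW} there is a potential $W$, consisting of cycles of length $3$, whose Jacobian algebra $\J$ is Morita equivalent to $\Sym(V) \ast G$. The dimension vector of a $\J$-module is the character of the corresponding $\Sym(V)\ast G$-module. We set
\[ \theta_\gamma = (V - V^*)\gamma, \qquad \text{so that} \qquad (\theta_\gamma,\beta) = \sum_{a \colon \rho \to \sigma} (\gamma_\rho\beta_\sigma - \beta_\rho\gamma_\sigma) \]
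is the antisymmetrised Euler form. Thus $\gamma$ is neutral if and only if $\theta_\gamma = 0$. Since $\det(1-g) = V^*(g) - V(g)$, this means that $\gamma$ vanishes at all elements without eigenvalue $1$. In particular, $\delta$ is neutral, and every vector is neutral if $V \simeq V^*$.

\begin{Lem}\label{Lem: nilpotent}
Let $M$ be a finite-dimensional $\J$-module with $\End(M) = \C$, whose dimension vector $\gamma$ is not neutral. Then $M$ is nilpotent.
\end{Lem}

\begin{proof}
The centre $\Sym(V)^G$ acts on $M$ by scalars. So $M$, viewed as a $\Sym(V)$-module, is supported on one $G$-orbit. If this orbit is not the origin, then the Koszul complex $\bigwedge^\bullet V \otimes M$ is exact. Taking characters gives $(1 - V + V^* - 1)\gamma = 0$, so $\gamma$ would be neutral.
\end{proof}

\subsection{Attractor invariants}
Let $\theta \in \R^{\Irr(G)}$ satisfy $(\theta,\gamma) = 0$. A module of dimension $\gamma$ is \emph{$\theta$-semistable} if $(\theta, \underline{\dim}\, N) \leq 0$ for all submodules $N$. It is \emph{$\theta$-stable} if the inequality is strict for all proper non-zero $N$. We call $\theta$ an \emph{attractor parameter} for $\gamma$ if the following hold for all dimension vectors $\beta \leq \gamma$.
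\begin{enumerate}
\item If $(\theta,\beta) = 0$, then $\beta$ is proportional to $\gamma$.
\item If $(\theta_\gamma,\beta) > 0$, then $(\theta,\beta) > 0$.
\end{enumerate}
Any small generic perturbation of $\theta_\gamma$ in $\gamma^\perp$ is of this kind. By (2), a $\theta$-semistable module of dimension $\gamma$ is $\theta_\gamma$-semistable. One defines $\Omega_*(\gamma) = \Omega_\theta(\gamma)$. By the wall-crossing formula, this is independent of the perturbation \cite[Section 3]{MP}.

The invariants $\Omega_\theta(\gamma)$, in their numerical, motivic or cohomological form, are extracted by a plethystic logarithm from the vanishing cycles of $\tr W$ on the stacks of semistable representations of $Q$, see \cite{KS, DM}. The critical points of $\tr W$ are the $\J$-modules. We need only two consequences of the construction, for generic $\theta$.
\begin{itemize}
\item[(DT1)] If $\Omega_\theta(\gamma) \neq 0$, then there is a non-zero $\theta$-semistable $\J$-module whose dimension vector is proportional to $\gamma$ and at most $\gamma$.
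\item[(DT2)] Let $\gamma$ be primitive, and suppose that $\tr W$ has exactly one critical point on the smooth moduli space of $\theta$-stable representations of $Q$. Then the numerical invariant $\Omega_\theta(\gamma)$ is, up to sign, the Milnor number of that point \cite{Beh}. In particular, it is non-zero.
\end{itemize}

\begin{Def}
A non-neutral dimension vector $\gamma$ is a \emph{seed} if, for some attractor parameter $\theta$, there are $\theta$-semistable $\J$-modules of dimension $\gamma$ and all of them are stable.
\end{Def}

\begin{Rem}\label{Rem: seeds}
Let $\gamma$ be non-neutral with $\Omega_*(\gamma) \neq 0$. Take the smallest dimension vector provided by (DT1). It is a seed, by condition (1) above. So (AC) holds if every seed is a \emph{vertex}, that is, an irreducible character.
\end{Rem}

\subsection{Finite subgroups of $\SL_3$}
We use the classification and labels of \cite{YY}, as summarised in \cite[Section 2.3]{Dra}. If $V$ is reducible, then $G$ is of type (B). If $V$ is irreducible and imprimitive, then $G$ is of type (C) or (D). There are eight primitive groups, of types (E) to (L). When $V$ is irreducible, $Z(G)$ is trivial or equal to $\mu_3$.

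\section{A bound for seeds}\label{Sec: bound}

We define
\[ B(\gamma) = 3\|\gamma\|^2 - (V\gamma,\gamma) = \frac{1}{|G|} \sum_{g \in G} |\gamma(g)|^2 \big(3 - \operatorname{Re} V(g)\big), \qquad I(\gamma) = \sum_\rho \gamma_\rho \, |(\theta_\gamma,\rho)|. \]
The form $B$ is integral and positive semidefinite, with radical $\R\delta$. Since $(\theta_\gamma,\gamma) = 0$, the number $I(\gamma)$ is twice the sum of the positive terms $\gamma_\rho(\theta_\gamma,\rho)$. Hence it is even. We call $\gamma$ \emph{balanced} if $I(\gamma) = 0$, that is, if $\theta_\gamma$ vanishes on the support of $\gamma$.

\subsection{The inequality}
We begin by selecting a suitable module.

\begin{Con}\label{Con: extremal}
Let $\gamma$ be a seed and let $\theta$ be as in the definition, which we may take to be integral. The moduli space $\mathcal{M}$ of $\theta$-semistable $\J$-modules of dimension $\gamma$ is projective over the moduli space of semisimple modules \cite{King}. All its points are nilpotent by Lemma \ref{Lem: nilpotent}, so $\mathcal{M}$ is projective. Rescaling all arrows defines a $\C^*$-action on $\mathcal{M}$, which is linear in a suitable projective embedding. By taking a fixed point of extremal weight, we find a fixed point $[M]$ such that no other point of $\mathcal{M}$ tends to $[M]$ as $t \to 0$.

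Put
\[ X = \bigoplus_{a \colon \rho \to \sigma} \Hom(M_\rho,M_\sigma), \qquad \mathfrak{g} = \bigoplus_\rho \End(M_\rho), \]
and let $x \in X$ be the point given by $M$. The stabiliser of $x$ in $\prod_\rho \GL(M_\rho) \times \C^*$ is an extension of $\C^*$ by the scalars, so it is a torus and the extension splits. This gives a grading $M = \bigoplus_{k \geq 0} M_k$ for which all arrows have degree $1$.

Let $\C^*$ act on $\Hom(M_{\rho,k},M_{\sigma,l}) \subseteq X$ with weight $1+k-l$, and on $\Hom(M_{\rho,k},M_{\rho,l}) \subseteq \mathfrak{g}$ with weight $k-l$. This action on $X$ fixes $x$, induces the rescaling action on $\mathcal{M}$, and gives $f = \tr W$ weight $3$. The map $\mathfrak{g} \to X$, $\xi \mapsto [\xi,x]$, is equivariant, and its kernel consists of the scalars. We choose an invariant complement $S \subseteq X$ of its image.
\end{Con}

\begin{Lem}\label{Lem: weights}
The weights $w$ of $S$, counted with multiplicity, satisfy $\sum_w (3-2w) \geq 0$.
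\end{Lem}

\begin{proof}
Fix a real number $s > 0$, and let $S_{\geq s}$ be the sum of the weight spaces with $w \geq s$. Suppose that $u \in S_{\geq s}$ and that all derivatives of $f$ in the directions of $S$ vanish at $x+u$. We claim that $u = 0$.

The same derivatives vanish at $x + t \cdot u$ for all $t$, and $t \cdot u \to 0$ as $t \to 0$. For small $t$, the space $S$ and the tangent space to the orbit of $x + t\cdot u$ together span $X$. Since $f$ is constant on orbits, $x + t\cdot u$ is a critical point of $f$. It is also stable for small $t$. So $x+u$ is a stable $\J$-module whose class tends to $[M]$. By the choice of $M$, all the points $x + t\cdot u$ lie in the orbit of $x$. This orbit is transversal to $x+S$ at $x$, so $x$ is an isolated point of their intersection. Hence $u = 0$.

Now let $y$ run through a weight basis of $S$. The polynomials $u \mapsto \partial_y f(x+u)$ on $S_{\geq s}$ have the origin as their only common zero. So at least $\dim S_{\geq s}$ of them are non-zero. The polynomial for $y$ has weight $3 - w(y)$ and no constant term, so it can be non-zero only if $3 - w(y) \geq s$. Therefore
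\[ \#\{w \geq s\} \leq \#\{w \leq 3-s\}. \]
Integrating over $s \geq \frac32$ gives $\sum_w \max(w - \frac32, 0) \leq \sum_w \max(\frac32 - w, 0)$, as required.
\end{proof}

\begin{Theo}\label{Theo: bound}
Every seed $\gamma$ satisfies $B(\gamma) + I(\gamma) \leq 3$.
\end{Theo}

\begin{proof}
Put $m = \sum_k k \, \underline{\dim}\, M_k$. The space $X$ has dimension $(V\gamma,\gamma)$, and its weights sum to $(V\gamma,\gamma) - (\theta_\gamma,m)$. The space $\mathfrak{g}$ has dimension $\|\gamma\|^2$, and its weights sum to $0$. Since $S = X - \mathfrak{g} + \C$ as a representation of $\C^*$, Lemma \ref{Lem: weights} gives
\[ 0 \leq \sum_w (3-2w) = 3 - B(\gamma) + 2(\theta_\gamma,m). \]
Let $h_\rho = 1$ if $(\theta_\gamma,\rho) > 0$, and $h_\rho = 0$ otherwise. Regrade $M$ by placing $M_{\rho,k}$ in degree $k + h_\rho$. All arrows now have non-negative degree, so the part of degree at least $n$ is a submodule for every $n$. We apply $\theta_\gamma$-semistability to these submodules and sum over $n \geq 1$. This yields
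\[ (\theta_\gamma,m) + \sum_\rho h_\rho \gamma_\rho (\theta_\gamma,\rho) \leq 0, \]
that is, $2(\theta_\gamma,m) \leq -I(\gamma)$.
\end{proof}

\begin{Cor}\label{Cor: finite}
There are finitely many seeds. A seed with $B(\gamma) \geq 2$ is balanced.
\end{Cor}

\begin{proof}
The condition $B(\gamma) \leq 3$ leaves finitely many classes modulo $\Z\delta$, and $\theta_\gamma$ depends only on the class. Choose $\rho$ with $(\theta_\gamma,\rho) \neq 0$. Then $\gamma_\rho \leq 3$, which leaves finitely many vectors in the class. The second claim holds because $I(\gamma)$ is even.
\end{proof}

\subsection{Three lemmas}
The first lemma will conclude most of our arguments.

\begin{Lem}\label{Lem: independent}
Let $P$ be a set of vertices such that no arrow has both ends in $P$. Let $\gamma$ be a balanced seed which agrees with $a\delta$ outside $P$, for some real $a \geq 0$. Then $\gamma$ is a vertex.
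\end{Lem}

\begin{proof}
The vector $\gamma - a\delta$ is supported on $P$, so $\theta_\gamma = \theta_{\gamma - a\delta}$ vanishes on $P$. If $a > 0$, all other vertices lie in the support of $\gamma$, so $\gamma$ would be neutral. Hence $a = 0$, and $3\|\gamma\|^2 = B(\gamma) \leq 3$.
\end{proof}

Next, we sort a McKay quiver by central characters. Let $U$ be a faithful $n$-dimensional representation of a finite group $\Gamma$. Let $Z \leq \Gamma$ be the subgroup acting by scalars, and $k = |Z|$. For $c \in \Z/k$, \emph{layer $c$} consists of the irreducible representations on which $Z$ acts by the $c$-th power of these scalars. We write $\gamma^c$ for the part of $\gamma$ in layer $c$. For virtual characters $x$ in layer $c$ and $y$ in layer $c+1$, put
\begin{equation}\label{Eq: T}
T_U(x,y) = \frac n2 \big(\|x\|^2 + \|y\|^2\big) - (Ux,y) = \frac{1}{|\Gamma|}\sum_{g \in \Gamma} \Big( \frac n2 \big(|x(g)|^2 + |y(g)|^2\big) - \operatorname{Re} U(g)x(g)\overline{y(g)} \Big).
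\end{equation}

\begin{Lem}\label{Lem: layers}
We have $T_U(x,y) \geq 0$, with equality if and only if $x = a\delta^c$ and $y = a\delta^{c+1}$ for some $a \in \R$.
\end{Lem}

\begin{proof}
The summand for $g \in Z$ is $\frac n2 (x(1) - y(1))^2$. For $g \notin Z$ we have $|U(g)| < n$, so the summand is positive unless $x(g) = y(g) = 0$.
\end{proof}

The last lemma produces attractor invariants.

\begin{Lem}\label{Lem: star}
Let $\sigma, \rho_1, \ldots, \rho_r$ be distinct vertices, with $r \geq 1$. Suppose that for each $j$ there is exactly one arrow $\rho_j \to \sigma$ and at least one arrow $\sigma \to \rho_j$, and that there are no arrows between different $\rho_j$. If $\gamma = \sigma + \sum_j \rho_j$ is not neutral, then $\Omega_*(\gamma) \neq 0$.
\end{Lem}

\begin{proof}
We have $(\theta_\gamma,\rho_j) \geq 0$, so there is an attractor parameter with $(\theta,\rho_j) > 0$ for all $j$. A representation of $Q$ of dimension $\gamma$ is then stable exactly when all arrows $\rho_j \to \sigma$ are non-zero. Normalising these arrows to $1$ identifies the moduli space with an affine space. Its coordinates are the loops, of weight $1$, and the arrows $\sigma \to \rho_j$, of weight $2$. The function $\tr W$ has weight $3$, so it has no linear term and the origin is critical. By Lemma \ref{Lem: nilpotent} every critical point is nilpotent, so the origin is the only one. Now apply (DT2).
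\end{proof}

\section{Type (B)}\label{Sec: B}

Here $V = U \oplus \lambda^{-1}$, where $U$ is faithful and irreducible of dimension $2$, and $\lambda = \det U$. We have $U^* = \lambda^{-1}U$, and $V$ is self-dual if and only if $U$ is. The centre consists of the elements acting on $U$ by scalars. We put $k = |Z(G)|$ and form the layers with respect to $U$. Multiplication by $U$ raises the layer by $1$, and multiplication by $\lambda$ raises it by $2$.

\begin{Rem}\label{Rem: isoclinism}
Let $H$ be the image of $G$ in $\PGL_2(\C)$, and let $BH \leq \SL_2(\C)$ be its binary version. The groups $G$ and $BH$ are isoclinic, since together with the scalars they generate the same group $K$. The irreducible representations of $K$ on which the scalars act with weight $c$ restrict bijectively to layer $c$ of $G$, and likewise for $BH$. So the graph joining each $\rho$ in layer $c$ to the summands of $U\rho$ is the McKay graph of $BH$, an affine Dynkin tree. This is the repetition described in \cite[Section 4]{Dra}, and $T_U$ is the Tits form of this tree.
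\end{Rem}

\begin{Pro}\label{Pro: B yes}
If $k \geq 3$, then every seed is a vertex.
\end{Pro}

\begin{proof}
Let $\gamma$ be a seed and put $T_c = T_U(\gamma^c,\gamma^{c+1})$. Then
\[ B(\gamma) = \sum_{c \in \Z/k} T_c + \tfrac12 \|\gamma - \lambda\gamma\|^2, \]
and all terms are non-negative integers. If $\lambda\gamma = \gamma$, then $U\gamma = U^*\gamma$ and $\gamma$ is neutral. So the last term is positive. If at most one $T_c$ is non-zero, then $\gamma \in \R\delta$ by Lemma \ref{Lem: layers}, which is also impossible. By Theorem \ref{Theo: bound}, exactly two of the $T_c$ are non-zero, $\|\gamma - \lambda\gamma\|^2 = 2$, and $\gamma$ is balanced.

The two non-zero terms divide $\Z/k$ into two arcs. On an arc with at least two layers, $\gamma$ agrees with a multiple of $\delta$. If both arcs have at least two layers, the two multiples differ. Then $\gamma - \lambda\gamma$ is non-zero on the first two layers of each arc, so its squared norm is at least $4$, a contradiction. Hence one arc is a single layer, and the other has $k-1 \geq 2$ layers. As $k \geq 3$, there are no arrows within a layer, so Lemma \ref{Lem: independent} applies.
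\end{proof}

\begin{Pro}\label{Pro: B no}
If $k \leq 2$ and $U \not\simeq U^*$, then (AC) fails.
\end{Pro}

\begin{proof}
If $k = 1$, then $G \simeq H$ has a faithful irreducible representation of dimension $2$. So it is dihedral, and $U$ is self-dual. Hence $k = 2$, and $\Irr(G)$ is the vertex set of the tree in Remark \ref{Rem: isoclinism}, taken for $c = 0$. Multiplication by $\lambda$ is an automorphism of the tree preserving the two layers, so it fixes a vertex. It does not fix $U$.

Follow a path from a fixed vertex to $U$. Let $\sigma$ be the last fixed vertex on it, and $\rho$ the next vertex. The vertex $U$ is not a leaf, because its neighbours are the summands of $U^*U$. So $\rho$ is not a leaf either.

Since $\lambda\sigma = \sigma$, the vector $\sigma$ is neutral, and $U\sigma = U^*\sigma$ is the sum of the neighbours of $\sigma$. So there is exactly one arrow in each direction between $\sigma$ and $\rho$. If $\rho$ were neutral, then comparing layers would give $U\rho = U^*\rho$. Then $\rho$ and $\lambda\rho \neq \rho$ would have the same neighbours, at least two of them, which is impossible in a tree. So $\sigma + \rho$ is not neutral, and Lemma \ref{Lem: star} applies.
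\end{proof}

\section{Types (C) and (D)}\label{Sec: CD}

A group of type (C) is generated by its diagonal subgroup $A$ and a cyclic permutation matrix. We identify the character group of $A$ with $\Z[\omega]/\Lambda$ for an ideal $\Lambda$, so that the coordinate characters are $1,\omega,\omega^2$ and the permutation acts as multiplication by $\omega$. Irreducibility of $V$ means that $1 - \omega \notin \Lambda$. We have $Z(G) = \mu_3$ if $\Lambda \subseteq (1-\omega)$. Otherwise the centre is trivial and $\Lambda$ is prime to $3$.

A group $G$ of type (D) has a subgroup $G_0$ of type (C) and index $2$, with the same centre. Its ideal $\Lambda$ is stable under complex conjugation.

\subsection{Type (C) with non-trivial centre}

\begin{Con}
The McKay quiver of $A$ is the triangular grid on the torus $\C/\Lambda$. Its quotient by the rotation $\omega$ is a triangulated sphere $\Sigma$ with three cone points. As $\Lambda \subseteq (1-\omega)$, the cone points are vertices. Each has two edges and two triangles, and no two are adjacent, since $1 - \omega \notin \Lambda$. We call the other vertices \emph{ordinary}. By Clifford theory, $G$ has one irreducible representation of dimension $3$ over each ordinary vertex, and three linear characters over each cone point.

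For a virtual character $\gamma$, let $g$ be the function on the vertices of $\Sigma$ given by the multiplicities in $\gamma|_A$. At a cone point $c$ we have $g(c) = \gamma_{c,1} + \gamma_{c,2} + \gamma_{c,3}$, the sum over the three linear characters. Write $\Delta_e$ for the difference of $g$ along an edge $e$. Expanding the squares shows that
\begin{equation}\label{Eq: sphere}
B(\gamma) = \frac12 \sum_e \Delta_e^2 + \sum_c \kappa_c, \qquad \text{where } \kappa_c = \sum_{i<j} (\gamma_{c,i} - \gamma_{c,j})^2.
\end{equation}
Note that $\kappa_c = 0$ implies $3 \mid g(c)$.

For each integer $n$, the set $\{g \geq n\}$ is bounded by disjoint simple closed curves in the dual graph. We call these curves \emph{contours}. The \emph{length} of a contour is the number of edges it crosses, and each edge $e$ is crossed by $|\Delta_e|$ contours. A contour is \emph{small} if it encircles just one cone point and no other vertex, and \emph{large} otherwise.
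\end{Con}

\begin{Lem}\label{Lem: contours}
A large contour has length at least $6$. If it has length $6$ and one of its sides contains no cone point, then that side contains exactly one vertex.
\end{Lem}

\begin{proof}
Let $\ell$ be the length. One side of the contour is a disc containing at most one cone point. Lift this disc to $\C$, and let $Y$ be the set of lattice points in the lift. Every lattice line meeting $Y$ contains at least two edges leaving $Y$.

If the disc contains no cone point, then $\ell$ edges leave $Y$. This gives $\ell = 6$ if $|Y| = 1$, and $\ell \geq 10$ otherwise. If it contains a cone point, then $3\ell$ edges leave $Y$. In this case $Y$ contains the centre of rotation and a further orbit of the rotation. So it meets at least three lines in each of the three directions, and $3\ell \geq 18$.
\end{proof}

\begin{Lem}\label{Lem: C}
Let $\gamma \notin \Z\delta$ be a virtual character. Then $B(\gamma) \geq 3$. If equality holds, then either $g$ is constant on the ordinary vertices, or $\gamma = a\delta \pm \rho$ with $a \in \Z$ and $\rho$ over an ordinary vertex.
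\end{Lem}

\begin{proof}
If all contours are small, then $g$ takes a constant value $n$ on the ordinary vertices. In this case $B(\gamma) = 3\sum_{c,j} (\gamma_{c,j} - n/3)^2$. The sum has nine terms, so $B(\gamma) \geq 3$ whether or not $3$ divides $n$.

If there is a large contour, then $B(\gamma) \geq 3$ by \eqref{Eq: sphere} and Lemma \ref{Lem: contours}. In the case of equality, it is the only contour, it has length $6$, and all $\kappa_c$ vanish. So $g$ takes two consecutive values, and all cone points lie on the same side. The other side is then a single vertex.
\end{proof}

\begin{Pro}\label{Pro: C yes}
If $G$ is of type (C) and contains $\mu_3$, then every seed is a vertex.
\end{Pro}

\begin{proof}
By Lemma \ref{Lem: C}, a seed has $B(\gamma) = 3$ and is therefore balanced. Apply Lemma \ref{Lem: independent}, where $P$ is the set of linear characters or $P = \{\rho\}$.
\end{proof}

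\subsection{Type (D) with non-trivial centre}
We use the sphere $\Sigma$ of $G_0$. The group $G/G_0$ acts on $\Irr(G_0)$ by an involution $s$, and on $\Sigma$ by a reflection. The reflection preserves the central character of each vertex, and the three vertices of a triangle have different central characters. So its fixed circle, the \emph{mirror}, is a union of edges. The mirror passes through the cone point given by the trivial character.

Each $s$-fixed $\rho \in \Irr(G_0)$ has two extensions $\rho^\pm$ to $G$. The representations $1$, $V$ and $V^*$ are $s$-fixed, and the last two lie over ordinary vertices. For a character $\gamma$ of $G$, we write $\gamma'$ for its restriction to $G_0$, and $g$ for the function attached to $\gamma'$. We put $t_\rho = \gamma_{\rho^+} - \gamma_{\rho^-}$, so that $t_\rho \equiv \gamma'_\rho \pmod 2$.

Outside $G_0$ the character $V$ has absolute value $1$. So multiplication by $V$ is an isometry of the lattice spanned by the $\rho^+ - \rho^-$, and acts on it by a signed permutation $\pi$. This permutation changes the central character. Splitting the sum defining $B$ over the two cosets of $G_0$, we get
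\begin{equation}\label{Eq: D}
B(\gamma) = \tfrac12 B(\gamma') + \|t\|^2 + \tfrac14\|t - \pi t\|^2, \qquad \text{where } \|t\|^2 = \sum_\rho t_\rho^2.
\end{equation}

\begin{Pro}\label{Pro: D yes}
If $G$ is of type (D) and contains $\mu_3$, then every seed is a vertex.
\end{Pro}

\begin{proof}
Let $\gamma$ be a seed, and let $\delta'$ be the regular representation of $G_0$. We show that $\gamma$ is balanced, and that it agrees with a multiple of $\delta$ outside a set $P$ of one of the following two forms:
\begin{enumerate}
\item[(a)] the representations over the cone points;
\item[(b)] the representations over one $s$-orbit of ordinary vertices.
\end{enumerate}
In both cases no arrow has both ends in $P$, so Lemma \ref{Lem: independent} then completes the proof.

\emph{The case $t \neq 0$.} The last two terms of \eqref{Eq: D} add up to at least $\frac32$. So $B(\gamma') \in \{0,3\}$ by Lemma \ref{Lem: C}.

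Suppose that $B(\gamma') = 0$, so $\gamma' = a\delta'$. All irreducible representations of $G_0$ have odd dimension, so every $t_\rho$ has the parity of $a$. If $a$ is even, then $\|t\|^2 \geq 4$, which is too large. If $a$ is odd, then $\|t\|^2 \geq 3$, which forces $\pi t = t$. But then $V\gamma = V^*\gamma$, a contradiction.

So $B(\gamma') = 3$. Then $\|t\|^2 = 1$ and $B(\gamma) = 3$, so $\gamma$ is balanced. Exactly one $s$-fixed representation has odd multiplicity in $\gamma'$, and $t$ vanishes at all the others. If $g$ is constant on the ordinary vertices, its value is even, since it is taken at both $V$ and $V^*$. This gives form (a). Otherwise $\gamma' = a\delta' \pm \rho$. Here $a$ is even, since otherwise two of $1, V, V^*$ would have odd multiplicity. This gives form (b).

\emph{The case $t = 0$.} Now $B(\gamma') = 2B(\gamma) \leq 6$. Lemma \ref{Lem: C} gives $B(\gamma) \geq 2$, so $\gamma$ is balanced. The function $g$ is $s$-invariant. It is even on the mirror, because fixed representations have even multiplicity and exchanged ones have equal multiplicity. By \eqref{Eq: sphere} we have $\sum_e \Delta_e^2 \leq 12$, so there are at most two large contours. If there are none, we have form (a).

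Suppose that there is exactly one. It is $s$-invariant, so it crosses at least two edges of the mirror, and on these $|\Delta_e| \geq 2$. The edges it crosses therefore contribute at least $4 + 2\cdot 4 = 12$ to $\sum_e \Delta_e^2$. One of these mirror edges is also crossed by a small contour, around a cone point $c$. The other edge at $c$ is crossed by that small contour. It is not crossed by the large one, since a contour crossing both edges at $c$ is small. This gives $\sum_e \Delta_e^2 \geq 13$, a contradiction.

Finally, suppose that there are two. Then they have length $6$, there are no other contours, all $|\Delta_e|$ are at most $1$, and all $\kappa_c$ vanish. So $g$ is constant on the mirror, and its value $n$ there is divisible by $3$. The two contours avoid the mirror and are exchanged by $s$. Each bounds a disc on which $g = n \pm 1$. Such a disc contains no cone point, so it contains a single vertex by Lemma \ref{Lem: contours}. This gives form (b).
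\end{proof}

\subsection{Trivial centre}
Now $\Lambda$ is prime to $3$. We change the identification of the character group by multiplying with $\omega - 1$, which is a unit modulo $\Lambda$. The coordinate characters become $(\omega-1)\omega^j$. Write $[u]$ for the representation of the group of type (C) induced from $u$. It depends only on the orbit of $u$ under $\omega$, and is irreducible for $u \notin \Lambda$. Adding and subtracting the coordinate characters gives
\begin{equation}\label{Eq: neighbours}
V[1] = [1] + [-2] + [2-\omega^2], \qquad V^*[1] = [1] + [-2] + [2-\omega].
\end{equation}
If $\Lambda = (n)$ with $n \geq 4$, then there is an element $a_n \in A$ at which the characters $1,\omega,\omega^2$ take the values $1, e^{i\phi}, e^{-i\phi}$, where $\phi = 2\pi/n$. Its eigenvalues are ratios of these numbers, so none of them is $1$. We have
\begin{equation}\label{Eq: values}
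[\pm1](a_n) = 1 + 2\cos\phi, \qquad [\pm2](a_n) = 1 + 2\cos 2\phi.
\end{equation}
The sum of these two numbers is $2\cos\phi\,(1+2\cos\phi)$, which is non-zero for $n \geq 5$.

\begin{Pro}\label{Pro: CD no}
If $G$ is of type (C) or (D), has trivial centre, and $V \not\simeq V^*$, then (AC) fails.
\end{Pro}

\begin{proof}
If $\Lambda = (2)$, then $V$ is self-dual on the group of type (C). It is then also self-dual in type (D), because only one of the two extensions has trivial determinant. So $\Lambda \neq (2)$.

Let $G$ be of type (C). Then $[1]$ and $[-2]$ are irreducible. They are distinct, since the elements $2 + \omega^j$ have norm $3$ or $9$. Similarly, $[2-\omega^2] = [-2]$ only if $4 - \omega^2 \in \Lambda$, and $[2-\omega] = [-2]$ only if $4 - \omega \in \Lambda$. These conditions cannot both hold. By \eqref{Eq: neighbours}, there are arrows in both directions between $[1]$ and $[-2]$, and exactly one in at least one direction. So Lemma \ref{Lem: star} applies if $\gamma = [1] + [-2]$ is not neutral.

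Suppose that a prime $p \geq 5$ divides $|A|$. Then $A$ has an element of order $p$ without eigenvalue $1$. Indeed, if $\operatorname{diag}(1,\zeta,\zeta^{-1}) \in A$, then its cyclic permutations generate a group containing $\operatorname{diag}(\zeta,\zeta,\zeta^{-2})$. At such an element, $\gamma$ is congruent to $6$ modulo a prime above $p$, so $\gamma$ is not neutral.

Otherwise $\Lambda = (n)$ with $n \geq 4$ a power of $2$. For $n \geq 8$ we have $\gamma(a_n) \neq 0$ by \eqref{Eq: values}. For $n = 4$ we use $[1] + [2] + [-1]$ instead. By \eqref{Eq: neighbours} and its dual, each of $[\pm1]$ is joined to $[2]$ by one arrow in each direction, and there are no arrows between $[1]$ and $[-1]$. The value at $a_4$ is $1$, so Lemma \ref{Lem: star} applies with $r = 2$.

Let $G$ be of type (D). Then $\Lambda = (n)$ with $n \geq 4$, and $G/G_0$ sends $[u]$ to $[-\overline{u}]$. Let $\rho = \Ind_{G_0}^G [1]$. Let $\sigma = \Ind_{G_0}^G[-2]$ if $n \geq 5$, and let $\sigma$ be an extension of $[-2] = [2]$ if $n = 4$. Both are irreducible. None of $[1]$, $[2-\omega]$ and $[2-\omega^2]$ equals $[\pm2]$, as the relevant differences are not divisible by $n$. So by \eqref{Eq: neighbours} and Frobenius reciprocity, there is exactly one arrow in each direction between $\rho$ and $\sigma$. By \eqref{Eq: values}, the value of $\rho + \sigma$ at $a_n$ is $4\cos\phi\,(1+2\cos\phi)$ for $n \geq 5$, and $1$ for $n = 4$. So Lemma \ref{Lem: star} applies again.
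\end{proof}

\section{The exceptional cases}\label{Sec: exc}

\subsection{Types (H) and (I)}
These are the two primitive groups with trivial centre. For type (H) we have $G \simeq A_5$, and $V$ is self-dual. Type (I) is Klein's group $\PSL_2(\mathbb{F}_7)$.

\begin{Pro}\label{Pro: I}
For the group of type (I), (AC) fails.
\end{Pro}

\begin{proof}
Let $\rho_d$ be the irreducible character of degree $d$, for $d = 6,7,8$. We have
\[ V\rho_7 = \rho_6 + \rho_7 + \rho_8, \qquad V\rho_8 = V + \rho_6 + \rho_7 + \rho_8. \]
The character $\rho_7 + \rho_8$ takes the value $1$ at the elements of order $7$, which have no eigenvalue $1$. So it is not neutral, and Lemma \ref{Lem: star} applies.
\end{proof}

The remaining six groups contain $\mu_3$. We put $\overline{G} = G/\mu_3$, form the three layers with respect to $V$, and abbreviate $T = T_V$. For a vector $\gamma$ we put $T_c = T(\gamma^c,\gamma^{c+1}) \in \frac12\Z$, so that $B(\gamma) = T_0 + T_1 + T_2$.

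\begin{Lem}\label{Lem: reduction}
Suppose that $T$ never takes the value $\frac12$. If a seed $\gamma$ is not a vertex, then it is balanced, $T_0 = T_1 = T_2 = 1$, and $\|\gamma^0\| = \|\gamma^1\| = \|\gamma^2\|$.
\end{Lem}

\begin{proof}
At most one $T_c$ vanishes, since $\gamma \notin \R\delta$. So $B(\gamma) \geq 2$, and $\gamma$ is balanced. If some $T_c$ vanishes, then Lemmas \ref{Lem: layers} and \ref{Lem: independent} show that $\gamma$ is a vertex. Otherwise all $T_c$ equal $1$, by Theorem \ref{Theo: bound}. Since $\gamma$ is balanced,
\[ 0 = (\theta_\gamma,\gamma^c) = (V\gamma^{c-1},\gamma^c) - (V\gamma^c,\gamma^{c+1}). \]
So $T_{c-1} = T_c$ gives $\|\gamma^{c-1}\| = \|\gamma^{c+1}\|$.
\end{proof}

\subsection{Types (E) -- (G)}
These groups contain the Heisenberg group $N$ of order $27$ as a normal subgroup. The quotient $\Gamma = G/N$ is $C_4$, $Q_8$ or $\SL_2(\mathbb{F}_3)$ respectively, acting faithfully on $N/\mu_3 = \mathbb{F}_3^2$. Let $z \in \Gamma$ be the involution.

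By Clifford theory, the virtual characters in layers $1$ and $2$ are $Vy$ and $V^*y'$, for virtual characters $y, y'$ of $\Gamma$. Moreover $V^2 = V^*(1+U)$ for a $2$-dimensional representation $U$ of $\Gamma$. The element $z$ has a lift with eigenvalues $(1,-1,-1)$, and the elements of order $4$ have lifts with eigenvalues $(1,i,-i)$. So $U(z) = -2$, and $U$ vanishes on the elements of order $4$. Thus $U$ is faithful, and exactly $1$ and $z$ act by scalars.

\begin{Pro}\label{Pro: EFG}
If $G$ is of type (E), (F) or (G), then every seed is a vertex.
\end{Pro}

\begin{proof}
By Lemma \ref{Lem: reduction}, it suffices to show that $T$ avoids $\frac12$ and $1$ on layers $1$ and $2$, and avoids $\frac12$ on the other two pairs of layers.

Decompose $y$ and $y'$ into the two layers of $\Gamma$ with respect to $U$. Then
\[ T(Vy,V^*y') = \tfrac12\|y-y'\|^2 + T_U(y^0,y'^1) + T_U(y^1,y'^0), \]
and the last two terms are non-negative integers. If both vanish, then Lemma \ref{Lem: layers} shows that $T = \frac12 n^2|\Gamma|$ for an integer $n$. Otherwise, $T \leq 1$ would force $y = y'$ and exactly one of the two terms to vanish. But if $y = y'$ and one vanishes, then so does the other. Hence $T \notin \{\frac12,1\}$ on these layers.

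By duality, it remains to consider $T(x,Vy)$ with $x$ in layer $0$. We have
\[ 6\,T(x,Vy) = \|3x - V^*Vy\|^2 + d(y), \qquad \text{where } d(y) = 9\|y\|^2 - \|V^*Vy\|^2, \]
and we must show that this is not $3$. On the coset of $N$ given by $g \in \Gamma$, the function $|V|^2$ has mean $1$. It takes only the values $0$ and $\nu(g)$, where $\nu(g)$ is the number of fixed points of $g$ on $\mathbb{F}_3^2$. Therefore
\[ d(y) = \frac{1}{|\Gamma|} \sum_{g \in \Gamma} (9 - \nu(g))\,|y(g)|^2. \]
Here $\nu(g) = 3$ if $g$ has order $3$, and $\nu(g) = 1$ for the other $g \neq 1$.

If $d(y) = 0$, then $y$ is $a$ times the regular representation of $\Gamma$, and $V^*Vy = a\delta^0$. If $3 \mid a$, then $\|3x - a\delta^0\|^2$ is divisible by $9$. Otherwise it is at least $4$, because $\Gamma$ has at least four irreducible characters of degree prime to $3$. So it suffices to show that $d(y) \neq 0$ implies $d(y) \geq 4$.

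Let $\Gamma = C_4$ or $Q_8$. If $y(z)$ is odd, then no value of $y$ vanishes, and $d(y) \geq 6$. If $y(z)$ is even, then all values lie in the prime above $2$. So $\sum_{g \neq 1} |y(g)|^2 \geq 4$, which gives $d(y) \geq 4$.

Let $\Gamma = \SL_2(\mathbb{F}_3)$, and choose elements $g_3, g_4$ of orders $3$ and $4$. Then
\[ d(y) = \tfrac13 y(z)^2 + 2y(g_4)^2 + 2|y(g_3)|^2 + \tfrac83|y(zg_3)|^2. \]
Suppose that $d(y) \leq 3$. The values $y(g_3)$ and $y(zg_3)$ are congruent modulo $2$ and cannot both be non-zero, so both vanish. Hence $3 \mid y(z)$. Since $y(z) \equiv y(g_4) \pmod 2$, these two values vanish as well, and $d(y) = 0$.
\end{proof}

\subsection{Types (J) -- (L)}
Here $G$ is $A_5 \times \mu_3$, $\PSL_2(\mathbb{F}_7) \times \mu_3$, or the triple cover of $A_6$. Every element of $\overline{G}$ has prime power order. We evaluate characters at lifts to $G$, which we take in the first factor for (J) and (K). For (L) we take lifts of the same order, except that for elements of order $3$ any lift will do.

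Let $x$ and $y$ be virtual characters in consecutive layers, and put $D = x(1) - y(1)$. Sorting \eqref{Eq: T} by conjugacy classes of $\overline{G}$ gives
\[ T(x,y) = \frac{3D^2}{2|\overline{G}|} + \sum_p T^{(p)}, \]
where $T^{(p)} \geq 0$ is the contribution of the non-trivial $p$-elements. The coefficient of $D^2$ is $\frac1{40}$, $\frac1{112}$ or $\frac1{240}$ respectively. We write $x_n$ and $y_n$ for the values at an element of order $n$. The following formulas are read off from the centraliser orders and the values of $V$.

\begin{enumerate}
\item For $p = 2$ in type (J), we have $x_2 \equiv x(1) \pmod 4$, and likewise for $y$. Moreover
\[ T^{(2)} = \tfrac14(x_2+y_2)^2 + \tfrac18(x_2-y_2)^2. \]
If this is non-zero, it is at least $\frac38$.
\item For $p = 2$ in types (K) and (L), the Sylow subgroup is dihedral of order $8$. So $x_2 \equiv x(1) \pmod 4$, $x_2 \equiv x_4 \pmod 2$ and $x(1) + 5x_2 + 2x_4 \equiv 0 \pmod 8$, and likewise for $y$. Moreover
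\[ T^{(2)} = \tfrac18(x_2+y_2)^2 + \tfrac1{16}(x_2-y_2)^2 + \tfrac14(x_4-y_4)^2 + \tfrac18(x_4+y_4)^2. \]
If this is non-zero, it is at least $\frac9{16}$. Equality means that one of the pairs $(x_2,x_4)$, $(y_2,y_4)$ is zero and the other is $(\pm1,\pm1)$.
\item For $p = 3$ in types (J) and (K), we have $T^{(3)} = \frac12(x_3^2+y_3^2)$. In type (L), layers $1$ and $2$ vanish on both classes of order $3$ and have degrees divisible by $3$. A character in layer $0$ with values $b,b'$ on these classes contributes $\frac16(b^2+b'^2)$. This is at least $\frac13$ if its degree is prime to $3$. Otherwise it is $0$ or at least $\frac32$.
\item For $p = 5$, put $\varphi = \frac12(1+\sqrt5)$ and let $\Tr$ be the trace of $\mathbb{Q}(\sqrt5)$. Then
\[ T^{(5)} = \tfrac1{20}\Tr\big((3-\varphi)(x_5+y_5)^2 + (3+\varphi)(x_5-y_5)^2\big). \]
If this is non-zero, it is at least $\frac35$.
\item For $p = 7$, put $\chi = \frac12(-1+\sqrt{-7})$. Then
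\[ T^{(7)} = \tfrac37\big(|x_7|^2+|y_7|^2\big) - \tfrac27\operatorname{Re}(\chi x_7\overline{y_7}). \]
If this is non-zero, it is at least $\frac37$.
\end{enumerate}
The lower bounds in (4) and (5) are clear if one of the two values is zero. If both are non-zero, they follow from $|2xy| \leq |x|^2 + |y|^2$ and the inequality of arithmetic and geometric means. Finally, if $T^{(p)} = 0$, then the order of a Sylow $p$-subgroup of $\overline{G}$ divides $x(1)$ and $y(1)$. The exception is $p = 3$ in type (L), where we only use that $3$ divides them.

\begin{Lem}\label{Lem: JKL}
Suppose that $0 < T(x,y) \leq 1$. Then $T(x,y) = 1$. If in addition $\|x\| = \|y\|$, then $D = 0$ and exactly one $T^{(p)}$ is non-zero. Moreover, $x$ and $y$ then agree at all the chosen lifts, unless $G$ is of type (K) and $x_7 = \overline{y_7}$ has norm $2$.
\end{Lem}

\begin{proof}
Suppose first that $D \neq 0$. Then $|D|$ is at most $6$, $10$ or $15$ respectively.

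In types (J) and (K), divisibility of $D$ allows at most one $T^{(p)}$ to vanish. If none vanishes, their sum exceeds $1$. If the one for the smallest, middle or largest prime vanishes, then $T$ is at least
\[ \tfrac{16}{40}+\tfrac12+\tfrac35, \qquad \tfrac9{40}+\tfrac38+\tfrac35, \qquad \tfrac{25}{40}+\tfrac38+\tfrac12 \]
in type (J), and at least
\[ \tfrac{64}{112}+\tfrac12+\tfrac37, \qquad \tfrac9{112}+\tfrac9{16}+\tfrac37, \qquad \tfrac{49}{112}+\tfrac9{16}+\tfrac12 \]
in type (K). All these numbers exceed $1$.

In type (L), exactly one of $T^{(2)}$ and $T^{(5)}$ vanishes. If $T^{(2)} = 0$, then $|D| = 8$ and $T \geq \frac{64}{240}+\frac13+\frac35 > 1$. So $T^{(5)} = 0$. The values $|D| = 10$ and $|D| = 15$ also give $T > 1$. For $|D| = 5$ we get $T \geq \frac{25}{240}+\frac9{16}+\frac13 = 1$, so equality holds throughout. In this case the elements of order $3$ contribute $\frac29$ to one of $\|x\|^2, \|y\|^2$, and the non-trivial $2$-elements contribute $\frac38$ to one of them. If $\|x\| = \|y\|$, it follows that $|x(1)^2 - y(1)^2| \in \{55,215\}$. This is impossible, since $5$ divides $x(1)$ and $y(1)$.

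Now suppose that $D = 0$, and consider a non-zero term $T^{(p)}$. We claim that for $p \neq 7$ it is at least $1$, and that equality forces $x$ and $y$ to agree on $p$-elements.

For $p = 2$, the congruences in (1) and (2) give $T^{(2)} \geq 2$ unless the values agree. If they agree, then $T^{(2)}$ is $x_2^2$ or $\frac12(x_2^2+x_4^2)$, a positive integer. For $p = 3$, the claim follows from $x_3 \equiv y_3 \pmod 3$ in types (J) and (K), and from $T^{(3)} \geq \frac32$ in type (L). For $p = 5$, we have $\sqrt5 \mid x_5 - y_5$. If $x_5 \neq y_5$, then $T^{(5)} \geq \frac12\sqrt{11}$, because $3+\varphi$ has norm $11$. Otherwise $T^{(5)} = \frac15\Tr((3-\varphi)x_5^2)$, which is a positive integer because $\sqrt5 \mid 3-\varphi$. This proves the claim.

For $p = 7$, we have $\sqrt{-7} \mid x_7 - y_7$. If $x_7 = y_7$, then $T^{(7)} = |x_7|^2$. Otherwise $n = |x_7|^2+|y_7|^2 \geq 4$, and $T^{(7)} \geq \frac17(3-\sqrt2)\,n > 0.9$. The bound $T \leq 1$ then forces $n = 4$, so $x_7$ and $y_7$ are conjugate elements of norm $2$.

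In all cases each non-zero $T^{(p)}$ exceeds $0.9$. Since $T \in \frac12\Z$, the lemma follows.
\end{proof}

\begin{Pro}\label{Pro: JKL}
If $G$ is of type (J), (K) or (L), then every seed is a vertex.
\end{Pro}

\begin{proof}
Let $\gamma$ be a seed that is not a vertex. By Lemma \ref{Lem: reduction}, it is balanced, and Lemma \ref{Lem: JKL} applies with equal norms to all three pairs of layers.

Suppose that the exception in type (K) occurs for one pair. Then all three values at an element of order $7$ have norm $2$ and are congruent modulo $\sqrt{-7}$. Equal values of norm $2$ would give $T^{(7)} = 2$, so the three values are distinct. This is impossible, as a residue class contains at most two elements of norm $2$.

So $\gamma^0,\gamma^1,\gamma^2$ all restrict to the same function $x$ on the chosen lifts, and each layer of $\theta_\gamma$ restricts to $(V - \overline{V})x$. The character $V$ is real at the chosen lifts, except at elements of order $7$. Since $\gamma$ is not neutral, $G$ is of type (K), $x_7 = \pm1$, and $x$ vanishes at the elements of order $2$, $3$ and $4$.

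It follows that $(V-\overline{V})x = \pm(V - \overline{V})$, so $(\theta_\gamma,V) \neq 0$. On the other hand, $\gamma_V = (x(1) \mp 8)/56$, and this is non-zero because $24 \mid x(1)$. So $\gamma$ is not balanced, a contradiction.
\end{proof}

\section{The classification}\label{Sec: class}

We can now state the result for all non-abelian groups.

\begin{Theo}\label{Theo: main}
Let $G \leq \SL(V)$ be finite and non-abelian, with $\dim V = 3$.
\begin{enumerate}
\item If $|Z(G)| \geq 3$, then $\Omega_*(\gamma) = 0$ for every $\gamma$ that is neither neutral nor a vertex.
\item If $V \simeq V^*$, then every dimension vector is neutral.
\item In all other cases, there is a non-neutral $\gamma$, supported at two or three vertices, with $\Omega_*(\gamma) \neq 0$. The non-neutral vectors with non-zero attractor invariant lie on finitely many rays.
\end{enumerate}
In particular, (AC) holds if and only if $|Z(G)| \geq 3$ or $V \simeq V^*$.
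\end{Theo}

\begin{proof}
If $|Z(G)| \geq 3$, then every seed is a vertex, by Propositions \ref{Pro: B yes}, \ref{Pro: C yes}, \ref{Pro: D yes}, \ref{Pro: EFG} and \ref{Pro: JKL}. By Remark \ref{Rem: seeds}, only the multiples $n\rho$ of vertices remain. The quiver has no loops, so their invariants are those of the quiver with one vertex and no arrows. These are $1$ for $n = 1$ and $0$ for $n > 1$. This proves (1).

Part (2) holds because $\theta_\gamma = (V - V^*)\gamma$. Part (3) follows from Propositions \ref{Pro: B no}, \ref{Pro: CD no} and \ref{Pro: I}, together with Corollary \ref{Cor: finite}.
\end{proof}

Neutral vectors pair trivially with all others, so they do not enter the flow tree formula \cite{AB, Moz} for a non-neutral vector. This gives the following consequence.

\begin{Cor}
Let $|Z(G)| \geq 3$. For every non-neutral $\gamma$ and every generic $\theta$, the invariant $\Omega_\theta(\gamma)$ is given by the flow tree formula with the initial data $\Omega_*(\rho) = 1$ for $\rho \in \Irr(G)$, and no others. In particular, it is determined by the operator $V - V^*$ on the representation ring.
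\end{Cor}

We close by comparing the theorem with the classification of cuts.

\begin{Rem}
For irreducible $V$, the groups with $|Z(G)| \geq 3$ are those of types (C) and (D) whose order is divisible by $9$, and the exceptional groups other than (H) and (I). These are exactly the irreducible groups for which \cite{DG, Dra} find a $3$-preprojective cut. So for irreducible $V \not\simeq V^*$, the attractor conjecture holds if and only if such a cut exists.

In type (B), the condition on the centre cannot be replaced by the condition in \cite{Dra} that $U$ is not self-dual and $G$ is not a binary group. For example, $G = \GL_2(\mathbb{F}_3)$ satisfies the latter condition. Its unique irreducible representation of dimension $4$ is fixed by $\lambda$ and so carries a loop, and (AC) fails by Proposition \ref{Pro: B no}.
\end{Rem}

\end{document}
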